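\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{gloss}{Glossary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\Z{\mathbb Z}\def\e{\varepsilon}\def\p{\partial}\def\W{\mathcal W}
\def\SC{\mathrm{SC}}\def\SV{\mathrm{SV}}\def\BP{\mathrm{BP}}\def\F{\mathrm F}
\def\RF{\mathrm{RF}}\def\vlk{\mathrm{vlk}}\def\ad{\mathrm{ad}}\def\Sym{\mathrm{Sym}}

\begin{document}
\title{Welded links up to Delta moves and self-crossing changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify welded string links and welded links, with any number of components, up to Delta moves and up to self-crossing changes. The first classification answers a question of Satoh. The second uses a new invariant, and yields an algorithm in the case of links. We also construct two classical links which are not link-homotopic, but are related by self-crossing changes and welded Reidemeister moves. Hence link-homotopy of links has no welded extension.
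\end{abstract}
\maketitle

\section*{Introduction}

Classical links have been classified up to several local moves: by Murakami and Nakanishi for the Delta move $\Delta$ and the unoriented band-pass move $\BP$ \cite{MN}, and by Habegger and Lin for the self-crossing change $\SC$, which generates link-homotopy \cite{HL}. Audoux, Bellingeri, Meilhan and Wagner took up the same program for welded links in \cite{ABMW}. They classified these up to the fused move, virtual conjugation, crossing change and a welded band-pass move. In each case the invariants are combinations of the virtual linking numbers $\vlk_{ij}$, which count with signs the crossings where component $i$ passes over component $j$. They deduced that $\Delta$ and $\BP$ admit \emph{welded extensions}: moves which generate them, and under which no further classical links become equivalent.

The moves $\Delta$, $\SC$ and $\BP$ themselves are not classified on welded objects in \cite{ABMW}, where it is observed that virtual linking numbers do not suffice for $\Delta$. Satoh asked whether $\Delta$-equivalence of welded links can be detected by algebraic invariants \cite[Question 3.3]{Sa}. Welded links up to $\SC$ were introduced by Dye and Kauffman \cite{DK}, and some invariants of the string link version are given in \cite{ABMW2}. The known classifications concern other relations: the coarser self-virtualization $\SV$, for string links \cite{ABMW1} and for links \cite{AM}, and $\mathrm w_k$-equivalence in low degrees \cite{CM}. Here we treat the three remaining moves.

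Let $L_k$ be the degree $k$ part of the free Lie ring on $e_1,\dots,e_n$, and let $\Gamma_k$ denote the lower central series. Set $\vlk_{ii}=0$. The $i$th longitude of a welded string link has a unique expression
\[
\lambda_i\equiv x_i^{f_i}\,x_1^{\vlk_{1i}}\cdots x_n^{\vlk_{ni}}\,c_i \pmod{\Gamma_3},\qquad f_i\in\Z,\quad c_i\in\Gamma_2/\Gamma_3=L_2 .
\]
Set $\theta=\sum_i[e_i,c_i]\in L_3$, $u_i=\sum_k\vlk_{ki}e_k$ and $v_i=\sum_k\vlk_{ik}e_k$. Let $I\subset L_3$ be the subgroup generated by the elements $[e_j,[e_i,u_i]]$ and $[v_i-u_i,[e_i,e_j]]$, for all $i,j$. For a link, $\theta$ is computed after cutting each component at any point.

\begin{thmi}\label{A}\leavevmode
\begin{itemize}
\item Welded string links up to $\Delta$ are classified by the $\vlk_{ij}$ and $\theta\in L_3$.
\item Welded links up to $\Delta$ are classified by the $\vlk_{ij}$ and the class of $\theta$ in $L_3/I$.
\item Welded links and string links up to $\BP$ are classified by the $\vlk_{ij}-\vlk_{ji}$ and the parities of the $\sum_k\vlk_{ik}$.
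\end{itemize}
In the first two items, all values of the invariants occur.
\end{thmi}

The third item is included for completeness. The move $\BP$ on welded string links is also studied by Colombari \cite{Co}, and we claim no priority for it.

For $\SC$, we split the $i$th reduced longitude into a part $\lambda_i^0$, which carries the Milnor invariants with distinct indices, and a non-commutative polynomial $s_i$, which carries those where only the last index is repeated, once. We also introduce a sum $\tau$ over cycles of crossings, with values in cyclic words. The notation below is defined in Sections \ref{s1} and \ref{s3}.

\begin{thmi}\label{B}\leavevmode
\begin{itemize}
\item Welded string links up to $\SC$ are classified by the $\lambda_i^0$, the $s_i-\bar s_i$, and
\[\kappa=\textstyle\sum_i|X_is_i|-\tau+\bar\tau .\]
\item Welded links up to $\SC$ are in bijection with $n$-tuples of elements of the reduced free group, up to the five moves of Theorem \ref{markov}. There is an algorithm deciding whether two welded links are $\SC$-equivalent.
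\end{itemize}
\end{thmi}

Finally, we settle the extension problem for $\SC$. On string links, $\SV$ extends $\SC$ \cite{ABMW2}. On links it does not, as Audoux and Meilhan showed \cite{AM} using an example of Hughes \cite{Hu1}. This leaves the possibility that a finer move does, and the finest candidate is $\SC$ itself.

\begin{thmi}\label{C}
For every $n\ge15$, there are two classical $n$-component links which are not link-homotopic, but are $\SC$-equivalent as welded links. In particular, $\SC$ has no welded extension on links.
\end{thmi}

We do not determine the least such $n$.

Several ideas are borrowed. Sorted diagrams come from \cite{ABMW1,AM}, and the passage from string links to links follows the strategy of \cite{HL}. The invariant $\tau$ is modelled on the ``wheels'' of Bar-Natan and Dancso \cite{BD}. The example in Theorem \ref{C} was suggested by an analogy with Lie algebras whose Koszul map is nonzero \cite{Cor}.

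Section \ref{s1} fixes notation, and Section \ref{s2} derives some consequences of the three moves. Section \ref{s3} classifies string links. Section \ref{s4} deals with links and with the extension problem.

\begin{gloss}
Moves are named as in \cite{ABMW}: OC is the over-commute move and $\F$ is the fused move. For a move $M$, the term \emph{$M$-equivalence} refers to the relation generated by $M$ and the welded Reidemeister moves. We say that $M$ \emph{w-generates} $M'$ if $M'$ preserves $M$-equivalence classes. Links are ordered and oriented.
\end{gloss}

\section{Welded string links and their longitudes}\label{s1}

\subsection{Gauss diagrams}
All diagrams are Gauss diagrams on $n$ upward strands. In a product $DD'$, the factor $D$ is at the bottom. Each crossing is a signed arrow, from the overpassing point (the tail) to the underpassing point (the head). Welded equivalence is generated by the following moves.
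\begin{itemize}
\item[OC.] Exchange two adjacent tails.
\item[R1.] Add or delete a self-arrow with adjacent ends.
\item[R2.] Add or delete two arrows with opposite signs, adjacent tails and adjacent heads.
\item[R3.] Let $\alpha,\alpha'$ have the same sign and adjacent tails, and let $\beta$ be a third arrow. Suppose that, reading upward, one piece of strand carries (tail of $\beta$, head of $\alpha$) and another carries (head of $\beta$, head of $\alpha'$). Reverse the order on both pieces.
\end{itemize}
The other oriented versions of the third Reidemeister move follow from these. Combining R2 and R3 gives the \emph{tail across head} move.
\begin{itemize}
\item[TaH.] The tail of $\beta$ can cross the head of an arrow $\alpha\ne\beta$ downward, if the head of $\beta$ is replaced by three consecutive heads $\alpha^{-1},\beta,\alpha$. Here $\alpha^{\pm1}$ is a new arrow with sign $\pm\e_\alpha$, whose tail is next to that of $\alpha$. For an upward crossing, the heads are $\alpha,\beta,\alpha^{-1}$.
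\end{itemize}
The move $\SC$ reverses both the direction and the sign of a self-arrow. The move $\F$ exchanges a tail and an adjacent head. We use the fact that $\BP$ w-generates $\Delta$, and that $\Delta$ w-generates $\SC$ \cite[Theorem 2.10]{ABMW}.

A self-arrow is \emph{ascending} if its tail is below its head, and \emph{descending} otherwise. A tail is \emph{low} if no head lies below it on its strand. A strand, or a diagram, is \emph{sorted} if all its tails are low. Up to OC, a sorted diagram is given by an $n$-tuple $w=(w_1,\dots,w_n)$ of words in $x_1^{\pm1},\dots,x_n^{\pm1}$: the word $w_i$ lists the heads on strand $i$ from the bottom, with $x_j^\e$ standing for an arrow of sign $\e$ coming from strand $j$. We call this diagram $D(w)$.

\subsection{The reduced free group}
The reduced free group $\RF_n$ is the quotient of the free group on $x_1,\dots,x_n$ in which each $x_i$ commutes with its conjugates. It is nilpotent. Let $A$ be the quotient of $\Z\langle X_1,\dots,X_n\rangle$ by the monomials with a repeated letter. The Magnus expansion $x_i\mapsto1+X_i$ embeds $\RF_n$ in $A$ \cite{Mi,HL}, and its image spans $A$. Let $N_i$ be the normal closure of $x_i$. We shall often use the following rule.
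\begin{equation}\label{rule}
\text{In a product having $X_i$ as a factor, elements of $N_i$ can be replaced by $1$.}
\end{equation}

Let $a\mapsto\bar a$ be the anti-automorphism of $A$ with $\bar X_i=-X_i$, so that $\bar g=g^{-1}$ for $g\in\RF_n$. Let $A_i$ be the subring generated by the $X_j$ with $j\neq i$, and let $\Sym_i=\{a\in A_i: \bar a=a\}$. A monomial of degree at least $2$ differs from its reverse, so $\Sym_i$ is generated by $1$ and the elements $a+\bar a$.

Let $a\mapsto\ad_a$ be the action of $A$ on itself in which $X_j$ acts by $[X_j,-]$. Elements of $\RF_n$ act by conjugation. Set
\[a\cdot x_i=1+\ad_a(X_i),\]
so that $g\cdot x_i=gx_ig^{-1}$ for $g\in\RF_n$. This depends only on the element of $A_i$ obtained from $a$ by setting $X_i=0$. For $a\in A_i$,
\begin{equation}\label{ends}
\text{the terms of $\ad_a(X_i)$ ending, resp.\ beginning, with $X_i$ are $aX_i$, resp.\ $X_i\bar a$.}
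\end{equation}
Hence $a\mapsto a\cdot x_i$ is an isomorphism $(A_i,+)\to N_i$.

Let $\W$ be the free abelian group on the cyclic words of length at least $2$ in the $X_i$ without repeated letter. Let $|\cdot|\colon A\to\W$ be the natural map, which kills monomials of degree at most $1$. The bar involution descends to $\W$. Define $\p_i\colon\W\to A_i$ by $\p_i|X_ia|=a$ for nonconstant monomials $a\in A_i$, and by $0$ on words without $X_i$.

\subsection{Longitudes}
In a string link diagram, we give each arrow a \emph{label} in $\RF_n$, and each point $p$ a \emph{partial longitude} $\ell_p\in\RF_n$, by two conditions.
\begin{itemize}
\item $\ell_p$ is the product, from the bottom, of the labels of the heads strictly below $p$ on its strand.
\item An arrow of sign $\e$ with tail $t$ on strand $j$ has label $\ell_t^{-1}x_j^\e\ell_t$.
\end{itemize}
The labels modulo $\Gamma_k$ determine the $\ell_p$ modulo $\Gamma_k$, and hence the labels modulo $\Gamma_{k+1}$. By nilpotency, there is exactly one solution. These are the Wirtinger relations, and OC, R2 and R3 do not change the $\ell_p$ outside the pieces involved.

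The \emph{longitude} $\lambda_i$ is the value of $\ell_p$ at the top of strand $i$; we make no framing correction. We write it uniquely as
\[\lambda_i=(s_i\cdot x_i)\,\lambda_i^0,\qquad s_i\in A_i,\quad\lambda_i^0\in\langle x_j: j\ne i\rangle .\]
The longitudes of $D(w)$ are the $w_i$. Since $\RF_n/\Gamma_3$ is free nilpotent of class $2$, the $\lambda_i$ determine the element $\theta$ of the introduction.

\section{Local moves and sorted diagrams}\label{s2}

\begin{lem}\label{T}
Up to $\SC$-equivalence, a tail can cross the head of any other arrow which is a self-arrow. We call this move $\mathrm T$.
\end{lem}
\begin{proof}
Turn the head into a tail by $\SC$, apply OC, and apply $\SC$ again.
\end{proof}

\begin{lem}\label{sort}
Every string link diagram is $\SC$-equivalent to a sorted one. More precisely, the strands can be sorted one at a time, in any order. To sort a strand, one applies $\SC$ to its descending self-arrows, and then moves its non-low tails downward by $\mathrm{TaH}$ and $\mathrm T$.
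\end{lem}
\begin{proof}
Make the self-arrows of strand $i$ ascending, and consider its lowest non-low tail. The endpoint just below it is the head of another arrow. Cross this head by T if that arrow is a self-arrow, and by TaH otherwise. The new tails are not on strand $i$, and the new heads are not below the moving tail. So this tail eventually becomes low, and the self-arrows of strand $i$ stay ascending. Repeat with the remaining tails. New heads are adjacent to old heads and new tails to old tails, so a sorted strand stays sorted.
\end{proof}

\begin{lem}\label{red}
The $\SC$-equivalence class of $D(w)$ depends only on the images of the $w_i$ in $\RF_n$.
\end{lem}
\begin{proof}
By R2, it depends only on their images in the free group. Let $u=g^{-1}x_jg$. It suffices to show that a letter $x_j^\e$ of any $w_i$ can be replaced by $u^{-1}x_j^\e u$. Let $\beta$ be the corresponding arrow. Insert $uu^{-1}$ at the start of $w_j$, and move the tail of $\beta$ up across $u$, using T for the middle letter $x_j$ and TaH for the others. The heads created for $g^{-1}$ and for $g$ cancel by OC and R2. Now move the tail back down using only TaH, and delete $uu^{-1}$. This performs the required replacement.
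\end{proof}

From now on, we regard $w$ as an element of $(\RF_n)^n$.

\begin{lem}\label{gamma3}
The $\Delta$-equivalence class of $D(w)$ depends only on the $w_i$ modulo $\Gamma_3$.
\end{lem}
\begin{proof}
Let $B$ be the Borromean pure braid. It is $\Delta$-equivalent to the trivial braid by \cite{MN}, so it can be inserted or deleted on any three distinct strands $a,b,c$. Its longitudes modulo $\Gamma_3$ are $[x_b,x_c]$, $[x_c,x_a]$, $[x_a,x_b]$, up to a common sign.

Let $\beta$ be an arrow of $D(w)$ with tail on strand $c$. Insert $B$ just below this tail and $B^{-1}$ just above it, with all other tails below $B$ and all heads above $B^{-1}$. Move the tail of $\beta$, and all the tails so created, down through $B$ by TaH. This terminates because $B$ is a braid. Then cancel $BB^{-1}$. The letter $x_c^\e$ has been conjugated by the longitude of $B$ on strand $c$.

We can therefore insert, anywhere in any $w_i$, an element congruent to $[x_c,[x_a,x_b]]^{\pm1}$ modulo $\Gamma_4$. These elements generate $\Gamma_3/\Gamma_4$ in $\RF_n$. By nilpotency, they normally generate $\Gamma_3$.
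\end{proof}

\begin{lem}\label{BPF}
The move $\BP$ w-generates $\F$.
\end{lem}
\begin{proof}
Let a tail lie just below the head of another arrow $\alpha$, on strand $i$. By three R2 moves, make $\alpha$ one of the four crossings of a band passing over another band, with parallel orientations in each band and with the second over-strand taken on strand $i$. Above the tail we now see the heads of $\alpha$, $\delta$ and $\delta^{-1}$, where $\delta$ is a self-arrow. A $\BP$ move turns the first two into tails. So our tail crosses them by $\BP$, OC, $\BP$. It crosses the third by Lemma \ref{T}. Finally undo the R2 moves.
\end{proof}

\section{Classifying invariants}\label{s3}

\subsection{Cycles of arrows}
For an arrow $\alpha$ with tail $t$ and with head $h$ on strand $i$, set
\[\gamma_\alpha=\e_\alpha\,\ell_h\ell_t^{-1},\qquad\rho_\alpha=X_i\gamma_\alpha .\]

\begin{defi}
A \emph{cycle} is a cyclically ordered sequence $(\alpha_1,\dots,\alpha_k)$ of $k\ge1$ distinct arrows such that, for each $m\in\Z/k$, the head of $\alpha_{m+1}$ lies below the tail of $\alpha_m$ on the same strand. We set
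\[\tau=\sum_{\text{cycles}}|\rho_{\alpha_1}\cdots\rho_{\alpha_k}|\in\W .\]
\end{defi}

The cycles of length $1$ are the descending self-arrows. An arrow with a low tail lies in no cycle, so $\tau$ vanishes on sorted diagrams. A cycle contributes zero if two of its heads, or equivalently two of its tails, lie on one strand. If a cycle meets strand $i$, then \eqref{rule} lets us ignore factors from $N_i$ in its contribution.

\begin{prop}\label{inv}\leavevmode
\begin{enumerate}
\item The moves $\mathrm{OC}$, $\mathrm{R2}$ and $\mathrm{R3}$ preserve the $\lambda_i$ and $\tau$.
\item Deleting a self-arrow $\alpha$ from strand $i$ subtracts $\gamma_\alpha|_{X_i=0}$ from $s_i$. It subtracts $|X_i\gamma_\alpha|$ from $\tau$ if $\alpha$ is descending, and preserves $\tau$ otherwise. It preserves $\lambda_i^0$ and the other longitudes.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Only $\tau$ needs attention, and the case of OC is clear. For R2, cycles through both arrows contribute zero. Cycles through one of them cancel those through the other, by \eqref{rule}.

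For R3, let $a$ be the strand carrying the tails of $\alpha,\alpha'$, let $b$ carry the head of $\alpha$, and let $c$ carry the head of $\alpha'$. Let $\ell_a,\ell_b,\ell_c$ be the partial longitudes at the bottom of the three pieces. Put $\e=\e_\alpha$ and $\eta=\e_\beta$. On both sides of the move,
\[\rho_\alpha=\e X_b\ell_b\ell_a^{-1},\qquad\rho_\beta=\eta X_c\ell_c\ell_b^{-1}.\]
After the move, the weight of $\alpha'$ is $\rho'=\e X_c\ell_c\ell_a^{-1}$. Before the move, it is
\[\e X_c\ell_c\,(\ell_b^{-1}x_b^\eta\ell_b)\,\ell_a^{-1}=\rho'+\rho_\beta\rho_\alpha .\]
The move creates exactly the cycles in which $\beta$ is followed by $\alpha$. Replacing $(\beta,\alpha)$ by $\alpha'$ matches these with the cycles through $\alpha'$, apart from cycles containing $\alpha'$ together with $\alpha$ or $\beta$, which contribute zero. So the new cycles compensate for the change of weight.

(2) The deletion multiplies the $\ell_p$ on strand $i$ on the left by elements of $N_i$. These commute with $x_i$, so no label changes. Above the head of $\alpha$, the factor removed is $\ell_h\ell_t^{-1}x_i^{\e_\alpha}\ell_t\ell_h^{-1}=\gamma_\alpha\cdot x_i$. By \eqref{rule}, cycles avoiding $\alpha$ keep their contributions. Cycles of length at least $2$ through $\alpha$ contribute zero.
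\end{proof}

It follows from (2) that T preserves the $\lambda_i$ and $\tau$, and that R1 only adds $\pm1$ to some $s_i$. An $\SC$ move on strand $i$ replaces $\gamma_\alpha$ by $-\bar\gamma_\alpha$, modulo $X_i$, and exchanges ascending with descending. Its effect is therefore
\begin{equation}\label{sc}
(s_i,\tau)\longmapsto(s_i+a+\bar a,\ \tau+|X_ia|)\qquad\text{for some }a\in A_i .
\end{equation}
Since $\overline{|X_ia|}=-|X_i\bar a|$, the quantities $\lambda_i^0$, $s_i-\bar s_i$ and $\kappa$ are invariants of $\SC$-equivalence.

\subsection{Classification up to self-crossing changes}
For $\omega\in\W$, set $S_i(\omega)=\p_i\omega+\overline{\p_i\omega}$.

\begin{lem}\label{exch}
Let $\omega$ be a cyclic word containing $X_i$ and $X_j$, with $i\ne j$. The $\SC$-equivalence class of $D(w)$ is unchanged if we multiply $w_i$ on the left by $S_i(\omega)\cdot x_i$ and $w_j$ on the left by $(-S_j(\omega))\cdot x_j$.
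\end{lem}
\begin{proof}
The elements $\omega\in\W$ for which the conclusion holds for all $w$ form a subgroup. As $\RF_n$ spans $A$, it suffices to treat $\omega=|X_ipX_jq|$ with $p,q\in\RF_n$.

Consider a diagram $E$ in which all tails are low, except those of two positive arrows, $\alpha$ from $j$ to $i$ and $\beta$ from $i$ to $j$. Above their low tails, strands $i$ and $j$ begin with
\[p,\ \text{head of }\alpha,\ p^{-1},\ \text{tail of }\beta\qquad\text{and}\qquad q,\ \text{head of }\beta,\ q^{-1},\ \text{tail of }\alpha .\]
All strands then continue with arbitrary words. These words can be chosen so that the longitudes of $E$ are any prescribed $\lambda_1,\dots,\lambda_n$. The diagram $E$ has no descending self-arrow, and its only cycle is $(\alpha,\beta)$. By \eqref{rule}, $\tau(E)=\omega$.

Sort strand $i$ and then strand $j$, as in Lemma \ref{sort}. Apart from T moves, crossing changes occur only on strand $j$. By \eqref{sc}, they add $b+\bar b$ to $s_j$ and $|X_jb|$ to $\tau$, for some $b\in A_j$. The result is sorted, so $|X_jb|=-\omega$, and $b=-\p_j\omega$ up to a constant, which R1 absorbs. Thus $E$ is $\SC$-equivalent to the sorted diagram obtained from $(\lambda_1,\dots,\lambda_n)$ by subtracting $S_j(\omega)$ from $s_j$. Sorting in the other order gives the same statement with $i$ in place of $j$. Since the $\lambda_k$ are arbitrary, the lemma follows.
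\end{proof}

\begin{thm}\label{SCstring}
Two welded string links are $\SC$-equivalent if and only if they have the same $\lambda_i^0$, $s_i-\bar s_i$ and $\kappa$. Two $\SC$-equivalent sorted diagrams are related by the operations $w_i\mapsto x_i^{\pm1}w_i$ and those of Lemma \ref{exch}.
\end{thm}
\begin{proof}
By Lemma \ref{sort}, we may consider two sorted diagrams with the same invariants. Let $d_i$ be the difference of their $s_i$. Then $d_i\in\Sym_i$ and $\sum_i|X_id_i|=0$. Using R1, which realizes $w_i\mapsto x_i^{\pm1}w_i$, we may assume that $d_i$ has no constant term.

A cyclic word of length at least $3$ differs from its reverse. Choose one word in each such pair. Then $d_i=\sum_\omega m_{i,\omega}S_i(\omega)$ with $m_{i,\omega}\in\Z$, where $\omega$ runs over the chosen words containing $X_i$. We obtain
\[0=\sum_i|X_id_i|=\sum_\omega\Big(\sum_im_{i,\omega}\Big)(\omega-\bar\omega).\]
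Hence $\sum_im_{i,\omega}=0$ for every $\omega$, and Lemma \ref{exch} carries one diagram to the other.
\end{proof}

In particular, a diagram with $\tau=0$ is $\SC$-equivalent to $D(\lambda_1,\dots,\lambda_n)$.

\begin{rem}
The invariant $\kappa$ is needed as soon as $n\ge3$. For $w_1=(X_2X_3+X_3X_2)\cdot x_1$ and $w_2=w_3=1$, the other invariants are trivial, while $\kappa=|X_1X_2X_3|+|X_1X_3X_2|$.
\end{rem}

\subsection{Classification up to Delta and band-pass moves}

\begin{prop}\label{Dstring}
The $\vlk_{ij}$ and $\theta$ induce a bijection from welded string links up to $\Delta$ onto $\Z^{n(n-1)}\times L_3$.
\end{prop}
\begin{proof}
Both are welded invariants, by Proposition \ref{inv}. A $\Delta$ move involves three pieces, on strands $a,b,c$ which need not be distinct, and three arrows $a\to b\to c\to a$. It exchanges the head and the tail on each piece. It preserves the $\vlk_{ij}$, and modulo $\Gamma_3$ it changes only the labels of these three arrows. It thus adds
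\[\sigma_a[e_b,e_c]\text{ to }c_a,\qquad\sigma_b[e_c,e_a]\text{ to }c_b,\qquad\sigma_c[e_a,e_b]\text{ to }c_c .\]
Here $\sigma_a$ is the product of the signs of the two arrows meeting the piece $c$, and of a sign recording the direction in which the tail moves on that piece; similarly for $\sigma_b$ and $\sigma_c$. The three signs agree when the triangle is cyclically oriented, by symmetry. Reversing one piece changes two arrow signs and one direction, and so changes all three. They therefore always agree, and $\theta$ is preserved by the Jacobi identity.

Sorted diagrams realize all values. For injectivity, consider two sorted diagrams with the same invariants, and arrange $f_i=0$ by R1. The kernel of the bracket $L_1\otimes L_2\to L_3$ is generated by the elements
\[e_a\otimes[e_b,e_c]+e_b\otimes[e_c,e_a]+e_c\otimes[e_a,e_b],\qquad a,b,c\text{ distinct}.\]
Stacking a Borromean braid or its inverse adds such an element to $\sum_ie_i\otimes c_i$, with either sign. By \eqref{sc}, sorting the result changes the longitudes modulo $\Gamma_3$ only through the $f_i$. We can thus make the two tuples agree modulo $\Gamma_3$, and Lemma \ref{gamma3} concludes.
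\end{proof}

\begin{prop}\label{BP}
Welded string links, and welded links, are classified up to $\BP$ by the $\vlk_{ij}-\vlk_{ji}$ and the parities of the $\sum_k\vlk_{ik}$.
\end{prop}
\begin{proof}
A crossing change between components $i\ne j$ adds the same number $\pm1$ to $\vlk_{ij}$ and $\vlk_{ji}$. The crossings of a $\BP$ move are the edges of a $4$-cycle whose vertices are the four pieces. So an even number of them join component $i$ to another component. This proves invariance.

Let $D$ and $D'$ be string links with the same invariants. The matrix $\vlk(D')-\vlk(D)$ is symmetric with even row sums. A classical string link $S$ with these linking numbers is trivial up to $\BP$ (\cite{MN}, see \cite[Proposition 3.5]{ABMW}). The diagrams $DS$ and $D'$ have the same virtual linking numbers, so they are $\F$-equivalent \cite[Proposition 3.6]{ABMW}. Lemma \ref{BPF} concludes. For links, cut the components open.
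\end{proof}

\section{Links}\label{s4}

\subsection{From string links to links}
Every welded link is $\SC$-equivalent to the closure of some $D(w)$, by Lemma \ref{sort}.

\begin{thm}\label{markov}
The closures of $D(w)$ and $D(w')$ are $\SC$-equivalent if and only if $w$ and $w'$ are related by the following moves and their inverses, where $a\in A$:
\begin{itemize}
\item[(M1)] $w_i\mapsto x_iw_i$;
\item[(M2)] the operation of Lemma \ref{exch};
\item[(M3)] $w_j\mapsto\big(a(w_i^{-1}-1)\cdot x_i\big)\,w_j$, for $j\ne i$;
\item[(M4)] $w_i\mapsto\big((a+w_i\bar a)\cdot x_i\big)\,w_i$;
\item[(M5)] for $k\ne i$, substitute $x_k^{-1}x_ix_k$ for $x_i$ in all the $w_j$, and then replace $w_i$ by $x_kw_ix_k^{-1}$.
\end{itemize}
\end{thm}

Move (M3) multiplies $w_j$ by an arbitrary element of the normal closure of $[x_i,w_i]$. Moves (M3) and (M4) are additive in $a$.

\begin{proof}
A \emph{tail transfer}, resp.\ \emph{head transfer}, carries a tail, resp.\ a head, from the very top of a strand to its very bottom, or conversely. Two string link diagrams have $\SC$-equivalent closures exactly when they are related by $\SC$-equivalence and transfers. Let $\approx$ be the relation generated by $\SC$-equivalence of string links and (M3)--(M5). By Theorem \ref{SCstring}, we must show that transfers preserve $\approx$, and that they realize (M3)--(M5).

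\emph{Tail transfers.} Let $D'$ have a marked tail at the very bottom of strand $i$, and let $D$ have it at the very top. Sort $D'$ by Lemma \ref{sort}, marking every tail created next to a marked tail. Marked tails are low, so they never move and their arrows undergo no crossing change, except within T moves. The same steps therefore apply to $D$. So we may assume that $D'=D(w)$, and that $D$ is obtained from it by putting the tails of some letters $x_i^{\pm1}$ at the top of strand $i$.

In $D$, the labels of these letters are $(w_i^{-1}x_iw_i)^{\pm1}$. Let $a_j=\sum\e u$, where the sum runs over the marked letters $x_i^\e$ of $w_j$ and $u$ is the prefix preceding the letter. For $j\neq i$, we get
\[\lambda_j(D)=\big(a_j(w_i^{-1}-1)\cdot x_i\big)w_j .\]
A marked self-arrow has $\gamma=\e u$ in $D'$ and $\gamma=\e uw_i^{-1}$ in $D$, modulo $X_i$. Apply $\SC$ to all of them in $D$, so that $\gamma$ becomes $-\e w_iu^{-1}$. By Proposition \ref{inv}, the $i$th longitude becomes $\big(-(a_i+w_i\bar a_i)\cdot x_i\big)w_i$. All non-low tails now lie on strand $i$, and no self-arrow is descending, so $\tau=0$. Hence $D$ is $\SC$-equivalent to a sorted diagram obtained from $D(w)$ by (M3) and (M4).

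Conversely, insert $gx_ix_i^{-1}g^{-1}$ at the start of $w_j$ and mark one of the two middle letters. This realizes (M3) if $j\ne i$, and (M4) if $j=i$, with $a=\pm g$. The general case follows by additivity.

\emph{Head transfers.} Let the head of $\alpha$ be at the very top of strand $i$. If $\alpha$ is a self-arrow, $\SC$ turns its transfer into a tail transfer.

Suppose next that the tail of $\alpha$ is low on a strand $k\neq i$. Let $\sigma$ be the diagram consisting of $\alpha$ alone, and let $D_0$ be the rest. Up to OC and a tail transfer, the two diagrams to compare are $D_0\sigma$ and $\sigma D_0$. Replace $D_0$ by an $\SC$-equivalent sorted diagram $D(v)$. A tail transfer turns $D(v)\sigma$ into $D(w)$, where $w_i=v_ix_k^{\e_\alpha}$ and $w_j=v_j$ for $j\ne i$. The diagram $\sigma D(v)$ has $\tau=0$, and its longitudes are obtained from $w$ by (M5) or its inverse, according to the sign of $\alpha$. This settles the present case, and shows that (M5) is realized.

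In general, mark the head of $\alpha$ and sort the diagram, marking every head created next to a marked head. Marked heads lie above all tails, so they are never crossed and their arrows are never descending. The same steps therefore apply when the marked heads are at the bottom of strand $i$. After sorting, transfer the marked heads one at a time. Each transfer is of one of the two kinds already treated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Only the algorithm remains. Sorting is effective. By additivity, the moves are generated by a finite list of bijections of $(\RF_n)^n$, in which $a$ is a monomial.

Use as coordinates the coefficients of the nonconstant monomials in $w_1,\dots,w_n\in A$, and give each one the degree of its monomial as weight. The coefficients of $w_i^{-1}$ are polynomials in these, of the corresponding weights. Each generating move adds to a coordinate of weight $d$ an integer polynomial of weight less than $d$, because every new term involves at least one explicit letter $X_k$. The moves thus act by unitriangular matrices on the lattice $P$ of integer polynomials of weight at most $n$. Evaluation embeds $(\RF_n)^n$ equivariantly in the dual of $P$. We are reduced to deciding whether two integer vectors lie in one orbit of a finitely generated nilpotent group of integer matrices. This problem is decidable \cite{Di}.
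\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{Dstring} and \ref{BP}, only the second item remains. Since $\Delta$ w-generates $\SC$, welded links up to $\Delta$ are string links up to $\Delta$ and (M1)--(M5). These moves preserve the $\vlk_{ij}$, and (M1) and (M2) preserve $\theta$. Let $a_0$ be the constant term of $a$. Move (M3) adds $a_0[e_j,[e_i,u_i]]$ to $\theta$, and (M4) adds $-a_0[e_i,[e_i,u_i]]$. Move (M5) adds $\vlk_{ij}[e_i,e_k]$ to $c_j$ for $j\neq i$, and adds $[e_k,u_i]$ to $c_i$. So it adds to $\theta$ the element
\[[v_i,[e_i,e_k]]+[e_i,[e_k,u_i]]=[v_i-u_i,[e_i,e_k]]+[e_k,[e_i,u_i]].\]
These translations generate $I$.
\end{proof}

\begin{rem}
For $n=2$, one finds $L_3/I\cong(\Z/d)^2$ with $d=\gcd(\vlk_{12},\vlk_{21})$. This also classifies $2$-component welded links up to $\SC$, since $\Delta$ and $\SC$ generate each other on two components \cite[Proposition 2.13]{ABMW}.
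\end{rem}

\subsection{Welded extensions}
We number the strands in the direction for which the longitudes of a classical string link satisfy
\begin{equation}\label{bd}
\textstyle\prod_{i=1}^n\lambda_i^{-1}x_i\lambda_i=x_1\cdots x_n .
\end{equation}
We use the following results.
\begin{itemize}
\item Classical string links up to link-homotopy correspond bijectively to the automorphisms $x_i\mapsto\lambda_i^{-1}x_i\lambda_i$ of $\RF_n$ that satisfy \eqref{bd}. Such a string link is determined by $\lambda_i^0$ and the string link formed by the strands other than $i$ \cite{HL}.
\item Two classical string links have link-homotopic closures if and only if they are related by \emph{partial conjugations} \cite{HL,Hu2}. A partial conjugation keeps the strands other than $i$, and replaces $\lambda_i^0$ by a conjugate. (We use the splitting in which strand $i$ is added in front of the others; the other choice is its mirror image.)
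\end{itemize}

\begin{lem}\label{class}
Let $L$ be a classical string link with longitudes $\lambda_i$, and let $R\subset\RF_n$ be the normal closure of the $[x_i,\lambda_i]$. If the longitudes of a welded string link $L'$ satisfy $\lambda_l'\in(\Sym_l\cdot x_l)\,R\,\lambda_l$ for all $l$, then $L$ and $L'$ have $\SC$-equivalent closures.
\end{lem}
\begin{proof}
By \eqref{sc}, sorting changes the $l$th longitude only by an element of $\Sym_l\cdot x_l$. Let $D(w)$ be a sorted form of $L$. By \eqref{bd}, any $n-1$ of the relators $[x_i,w_i]$ normally generate $R$. Multiplying $w_l$ by an element of $R$ does not change its relator modulo $[\RF_n,R]$, so by nilpotency this property persists. Hence (M3) allows us to multiply any $w_l$ by any element of $R$, repeatedly. Move (M4) with parameter $\bar aw_l$ multiplies $w_l$ by $(a+\bar a+\bar a(w_l-1))\cdot x_l$, and $\bar a(w_l-1)\cdot x_l$ lies in $R$. Together with (M1), this gives all of $\Sym_l\cdot x_l$.
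\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
It suffices to treat $n=15$, since we can then add split unknots.

\emph{Step 1. A family of classical string links.} Let $\mathfrak f\subset A$ be the Lie ring generated by the $X_i$. Products of two elements of degree at least $9$ vanish. So $\Gamma_9\RF_n=1+\mathfrak f_{\ge9}$, with multiplication corresponding to addition, and normal subgroups to Lie ideals. Let $\mathcal T\subset\W$ be spanned by the $|PQ|$, where $P,Q\in\mathfrak f$ are homogeneous of total degree at least $10$. For $\Theta\in\mathcal T$, the identity $|[P,Q]P'|=|P[Q,P']|$ shows that $\p_i\Theta\in\mathfrak f$. Set
\[r_i=[X_i,\p_i\Theta],\qquad q_l=\textstyle\sum_{i<l}r_i .\]
Then $q_{n+1}=0$, as one checks on each cyclic word. Conjugation by $1+\p_i\Theta+q_i$ sends $x_i$ to $x_i+Z_i$, where
\begin{equation}\label{tel}
Z_i=r_i+[X_i,q_i]=\ad_{x_i}(q_{i+1})-q_i .
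\end{equation}
Condition \eqref{bd} reads $\sum_i\ad_{x_1\cdots x_{i-1}}(Z_i)=0$, and this sum telescopes to zero. Hence there is a classical string link $\sigma_\Theta$, unique up to link-homotopy, with
\[\lambda_i^0=(1+\p_i\Theta+q_i)|_{X_i=0}.\]
We have $\sigma_\Theta\sigma_{\Theta'}=\sigma_{\Theta+\Theta'}$. The map $\Theta\mapsto\sigma_\Theta$ is injective, since the lowest terms of the $\lambda_i^0$ give those of $\Theta$. If $\Theta$ is homogeneous of degree $k+1$, combing \cite{HL} represents $\sigma_\Theta$ by an element of $\Gamma_k$ of the pure braid group. Its longitudes then lie in $\Gamma_k$ of the free group. We use such representatives.

\emph{Step 2. The two links.} Divide the letters into five blocks $(X_{a,1},X_{a,2},X_{a,3})$, with $a\in\Z/5$. Set $z_a=[X_{a,1},[X_{a,2},X_{a,3}]]$ and
\[\Psi=\sum_{v\in\Z/5}\Big(\big|[z_{v+1},z_{v+2}][z_{v+3},z_{v+4}]\big|+\big|[z_{v+2},z_{v+3}][z_{v+4},z_{v+1}]\big|\Big).\]
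The terms of $\Psi$ involving block $a$ add up to $|z_at_a|$, where $t_a$ is a Lie polynomial of degree $3$ in the other $z_b$. Set
\[\Phi=\sum_a|(X_{a,1}+X_{a,2}+X_{a,3})\,t_a| .\]
So $\Phi$ has degree $10$ and $\Psi$ has degree $12$. Our links are the closures of $\sigma_\Phi$ and $\sigma_\Phi\sigma_\Psi$.

\emph{Step 3. They are $\SC$-equivalent.} For $L=\sigma_\Phi$, the subgroup $R$ of Lemma \ref{class} is $1+\mathfrak r$, where $\mathfrak r$ is the Lie ideal generated by the $Z_i(\Phi)$. By \eqref{tel} and induction on $i$, it contains the $r_i(\Phi)$. For degree reasons, the longitudes of $\sigma_\Phi\sigma_\Psi$ are the products of those of the factors, and these commute. It thus suffices to show that
\begin{equation}\label{goal}
\lambda_l(\sigma_\Psi)-1\in\mathfrak r+\ad_{\Sym_l}(X_l)\qquad\text{for every }l .
\end{equation}

Let $X_l$ belong to block $a$, and let $X_k,X_m$ be the two other letters of this block, in either order. Every term of $\p_k\Phi-t_a$ contains $X_m$. So $[X_k,t_a]$ can be replaced by $r_k(\Phi)$ in any product containing $X_m$. Now $\p_l\Psi=\p_l|z_at_a|$ is an integer combination of the two elements $[X_m,[X_k,t_a]]$. Let $b\in A_l$ be the same combination of the products $X_m[X_k,t_a]$. Since $\bar P=-P$ on $\mathfrak f$, we obtain
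\begin{equation}\label{b}
\p_l\Psi=b-\bar b,\qquad\p_l\Psi\in\mathfrak r,\qquad\ad_b(X_l)\in\mathfrak r .
\end{equation}
From here to the end of this step, $q_i$ refers to $\Psi$. By \eqref{b}, it lies in $\mathfrak r$.

It remains to control $s=s_l(\sigma_\Psi)$. Let $1+\Lambda_i$ be the Magnus expansion of the $i$th longitude of $\sigma_\Psi$ in the full power series ring, and let $Z_i=[X_i,\Lambda_i]$. The $\Lambda_i$ start in degree at least $11$. So in degrees at most $16$, the identity \eqref{bd} in the free group becomes
\[Y_-x_l+Z_l+x_lY_+=0,\]
where
\[Y_-=\sum_{i<l}(x_i\cdots x_{l-1})^{-1}Z_i\,x_{i+1}\cdots x_{l-1},\qquad
Y_+=\sum_{i>l}x_{l+1}\cdots x_{i-1}\,Z_i\,(x_{l+1}\cdots x_i)^{-1}.\]
Each monomial of $Z_i$ begins or ends with $X_i$. Hence no monomial of $Y_\pm$ both begins and ends with $X_l$. In $A$, the sums telescope by \eqref{tel} and \eqref{rule}, giving $Y_-=q_l$ and $Y_+=-q_{l+1}$.

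Write the part of $q_l$ involving $X_l$ as $\ad_y(X_l)$, with $y\in A_l$. The corresponding part of $q_{l+1}$ is $\ad_{y-\p_l\Psi}(X_l)$. Now extract from the identity the terms $X_l\mu X_l$, where $\mu$ is a monomial of $A_l$. By \eqref{ends}, we find
\[\bar y+(s-\bar s)-(y-\p_l\Psi)=0 .\]
By \eqref{b}, this says that $s-y+b\in\Sym_l$. Finally, in $A$,
\[\lambda_l(\sigma_\Psi)-1=\p_l\Psi+q_l-\ad_b(X_l)+\ad_{s-y+b}(X_l),\]
which proves \eqref{goal}.

\emph{Step 4. They are not link-homotopic.} Call a derivation of $A$ \emph{tangential of degree $d$} if it sends each $X_i$ to $[X_i,P_i]$, with $P_i\in\mathfrak f$ of degree $d$. It acts on $\W$ by $\Theta\mapsto\sum_i|[X_i,P_i]\,\p_i\Theta|$. Conjugating $\lambda_i^0$ by $x_j^{\pm1}$ changes $\sigma_\Theta$ into $\sigma_{\Theta'}$, where
\[\Theta'=\Theta\pm|X_i[X_j,\p_i\Theta+q_i]|=\Theta\pm|[X_i,X_j]\,\p_i\Theta|\pm\sum_{k<i}\big|[[X_i,X_j],X_k]\,\p_k\Theta\big| .\]
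Thus $\Theta'=(1+\xi+\eta)\Theta$, where $\xi$ and $\eta$ are tangential of degrees $1$ and $2$. Moreover $\xi^2=0$, because $\xi$ always inserts the letter $X_j$.

Suppose that a sequence of such operations, with derivations $\xi_t,\eta_t$, takes $\Phi$ to $\Phi+\Psi$. In degrees $11$ and $12$, this gives
\[\Big(\sum_t\xi_t\Big)\Phi=0,\qquad\Psi=\Big(\sum_{t<u}\xi_u\xi_t+\sum_t\eta_t\Big)\Phi .\]
Since $2\sum_{t<u}\xi_u\xi_t=(\sum_t\xi_t)^2+\sum_{t<u}[\xi_u,\xi_t]$, it follows that $2\Psi=\eta\Phi$ for some tangential derivation $\eta$ of degree $2$. To reach a contradiction, we construct a linear form $\varphi$ on $\W$ with $\varphi(\Psi)$ odd, and with $\varphi(\eta\Phi)\equiv0\pmod4$ for all such $\eta$.

For a cyclic sequence $C$ of four distinct blocks, let $W_C$ be the cyclic word obtained by writing out each block as $X_{a,1}X_{a,2}X_{a,3}$. Let $\psi_C$ be its coefficient in $\Psi$. Let $\varphi$ send $W_C$ to $\varphi_C$ when $C$ is one of the twenty translates, under $\Z/5$, of the sequences below. Let it send all other words to $0$.
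\[
\begin{array}{c|r|r|r|c}
C&\varphi_C&\psi_C&\varphi_C\psi_C&\text{successive differences}\\\hline
(1,4,3,2)&1&2&2&3,4,4,4\\
(1,3,2,4)&-1&-1&1&2,4,2,2\\
(1,4,2,3)&1&-1&-1&3,3,1,3\\
(1,2,4,3)&-1&-1&1&1,2,4,3
\end{array}
\]
Then $\varphi(\Psi)=5\cdot3=15$. For $a\ne a'$, let $m(a,a')$ be the sum of $\varphi_C\psi_C$ over those $C$ in which $a'$ directly follows $a$. From the table, $m(a,a')$ equals $0,4,0,8$ when $a'-a$ equals $1,2,3,4$ respectively. So every $m(a,a')$ is divisible by $4$.

By linearity, we may assume that $\eta$ sends one letter $X$ to $[X,[Y,Y']]$, where $Y,Y'$ are letters, and kills the other letters. The coefficient of $W_C$ in $\eta\Phi$ vanishes unless $Y,Y'$ are adjacent in $W_C$ and $X$ is adjacent to this pair. In that case it is, up to sign, the coefficient in $\Phi$ of $W_C$ with $Y,Y'$ erased. Each word of $\Phi$ has three complete blocks and one further letter. So $Y,Y'$ must be consecutive letters of one block $a$, and the latter coefficient is then $\psi_C$. The sign depends only on the order of $X,Y,Y'$, which is the same for all contributing $C$. There are two cases.
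\begin{itemize}
\item If $X$ is the third letter of block $a$, then $\varphi(\eta\Phi)=\pm\sum_{a'}m(a,a')$.
\item If $X$ lies in another block $a'$, then $\varphi(\eta\Phi)$ is $0$, $\pm m(a,a')$ or $\pm m(a',a)$.
\end{itemize}
In both cases $\varphi(\eta\Phi)\equiv0\pmod 4$, whereas $\varphi(2\Psi)=30$. So the two links are not link-homotopic.

Any move that w-generates $\SC$ identifies these two links. Hence no such move extends $\SC$ on links.
\end{proof}

\end{document}
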